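\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\jac}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\den}{den}

\title{Dedekind Sums and Rational Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myerson and Phillips showed in 2004 that the Dedekind sum satisfies $s(x)=\alpha x$ for infinitely many rational $x$ whenever $\alpha\ne 1/12$ is rational, and that the solutions are dense when $\alpha=1$. We prove that they are dense for every such $\alpha$. More generally, a rational line of slope other than $1/12$ either misses the graph of $s$ or meets it in a dense subset of the line, and we determine exactly which lines meet the graph. The horizontal case of this classification is Girstmair's conjecture, recently proved by L\"ageler. For that case we add a uniform bound: every nonzero value $k/q$ of $12s$ is attained at a fraction with denominator at most $k^2\exp(C\log^3q)$, and the exponent of $k$ is optimal.
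\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Dedekind sum} of a reduced fraction $x=a/c$ with $c\ge1$ is
\[
s(x)\ :=\ \sum_{i=1}^{c-1}\Bigl(\frac ic-\frac12\Bigr)\Bigl(\Bigl\{\frac{ai}{c}\Bigr\}-\frac12\Bigr),
\]
where $\{\cdot\}$ is the fractional part. We mostly work with $S(x):=12s(x)$, which up to a bounded error is the alternating sum of the partial quotients of $\{x\}$. These sums occur in the transformation law of the eta function, in lattice point counting \cite{RG}, and in the topology of $3$-manifolds \cite{Wal}.

Hickerson \cite{Hic} proved that the graph of $s$ is dense in the plane. This says nothing about whether the graph contains a point of a given line. Call a line \emph{rational} if its slope and intercept are rational. The inverse problem studied here is the following.

\medskip
Which rational lines meet the graph of the Dedekind sum, and how often?
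\medskip

Myerson and Phillips \cite{MP} considered lines through the origin. They proved that $s(x)=\alpha x$ has infinitely many solutions for every rational $\alpha\ne1/12$, and that the fixed points of $s$ are dense in $\R$. Their work leaves the other slopes open.

\begin{problem}[\textbf{Density on lines}, cf.\ \cite{MP}]\label{prob:MP}
Are the rational solutions of $s(x)=\alpha x$ dense in $\R$ for every rational $\alpha\neq1/12$?
\end{problem}

To our knowledge, the answer was known only for $\alpha=1$ and for $\alpha=0$, where the solutions are the fractions $a/c$ with $c\mid a^2+1$.

More is known about horizontal lines, that is, about the values of $S$. Determining them is a problem that goes back to the monograph of Rademacher and Grosswald \cite{RG}; see the survey \cite{Gsurvey}. Girstmair \cite{Gval} found necessary congruence conditions and conjectured that they are sufficient. Kural \cite{Kur} confirmed this for several families of denominators, including all even ones, and L\"ageler \cite{Lag} has just proved the full conjecture. Girstmair also showed that every value is taken for infinitely many denominators \cite{Ginf,Gmod}.

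We prove three results.
\begin{itemize}
\item A rational line that meets the graph does so in a dense set, with the exception of one slope. This settles Problem~\ref{prob:MP}.
\item The rational lines that meet the graph are described by an explicit list of conditions.
\item Every value of $S$ is attained at a fraction whose denominator is quasi-polynomial in the height of the value.
\end{itemize}

\subsection{Density}
For $\lambda,\mu\in\Q$, put
\[
Z(\lambda,\mu)\ :=\ \{\,x\in\Q\ \mid\ S(x)=\lambda x+\mu\,\}.
\]

\begin{theorem}\label{thm:dense}
Let $\lambda,\mu\in\Q$. If $\lambda=1$, then $Z(\lambda,\mu)$ has exactly one element. If $\lambda\ne1$, then $Z(\lambda,\mu)$ is either empty or dense in $\R$.
\end{theorem}

Since $S(0)=0$, the set $Z(12\alpha,0)$ is never empty. Hence \textbf{the answer to Problem~\ref{prob:MP} is yes}. Taking $\lambda=0$, we also see that every value of the Dedekind sum is attained on a dense set.

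\subsection{Classification of the lines}
Given $\lambda,\mu\in\Q$, define integers $u,v,k,q,N$ by
\begin{equation}\label{eq:param}
1-\lambda=\frac uv,\qquad v\mu=\frac kq,\qquad N:=uvq^2,
\end{equation}
where both fractions are reduced and $v,q\ge1$. The integer $N$ is negative when $\lambda>1$. In the conditions below, and in Section~\ref{sec:lines}, a fraction in large parentheses is a Jacobi symbol.

\begin{theorem}\label{thm:lines}
The set $Z(\lambda,\mu)$ is nonempty if and only if all of the following hold.
\begin{enumerate}
\item[(a)] If $N\equiv1\pmod 3$, then $3\mid k$.
\item[(b)] If $N\equiv1\pmod 4$, then $2\mid k$.
\item[(c)] If $N$ is an odd square, then $k\equiv q-1\pmod 4$.
\item[(d)] If $N$ is an odd fourth power, then $k\equiv q+1-2\jac kq\pmod 8$.
\item[(e)] If $N=1$, then $k=0$.
\end{enumerate}
\end{theorem}

For $\lambda=0$ and $q\ge2$, this is Girstmair's conjecture. That case is due to L\"ageler \cite{Lag}, and we claim no novelty for it, although our proof does not rely on his. In that case the Jacobi symbol in (d) always equals $1$. For other slopes it is a real obstruction, as the line data $(u,v,q)=(9,1,3)$ show.

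\begin{cor}\label{cor:onto}
Let $\lambda\in\Q$. The map $x\mapsto S(x)-\lambda x$ takes every rational value if and only if the numerator of $\lambda$ is divisible by neither $3$ nor $4$.
\end{cor}

Indeed, the numerator is $v-u$. If it is divisible by neither $3$ nor $4$, then (a)--(e) are vacuous. Otherwise $k=q=1$ violates (a) or (b). An application to Dehn surgery is given in \S\ref{ss:knots}.

\subsection{Size of the denominator}
If $y$ is a value of $S$, let $\den(y)$ be the least denominator of a rational $x$ with $S(x)=y$. We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for an absolute constant $C$, unless stated otherwise.

\begin{theorem}\label{thm:size}
There is an absolute constant $C$ such that every nonzero value $k/q$ of $S$, written in lowest terms, satisfies
\[
\frac{k^2}{q^3}\ \ll\ \den(k/q)\ \le\ k^2\exp\bigl(C(\log q)^3\bigr).
\]
\end{theorem}

The main point is the uniformity in $q$. We do not obtain a bound that is polynomial in $q$; see Conjecture~\ref{conj:poly}.

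\smallskip

The proofs rest on one operation. We encode a continued fraction by a matrix in $\mathrm{SL}_2(\Z)$ and glue a matched pair of matrices to its two ends. The pair is chosen so that $S(x)-\lambda x$ changes by an integer that we can compute. Gluing a commutator leaves this quantity unchanged while moving $x$ close to a prescribed point, which gives Theorem~\ref{thm:dense}. Other choices produce all the shifts needed for Theorem~\ref{thm:lines}, and counting the shifts produced by small matrices gives Theorem~\ref{thm:size}.

Section~\ref{sec:rad} collects the classical facts that we use. Section~\ref{sec:glue} introduces the gluing operation and proves Theorem~\ref{thm:dense}. Section~\ref{sec:period} computes the available shifts. Theorems~\ref{thm:lines} and~\ref{thm:size} are proved in Sections~\ref{sec:lines} and~\ref{sec:size}, and Section~\ref{sec:final} contains further remarks.

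\section{The Rademacher function}\label{sec:rad}

We have $S(x+1)=S(x)$ and $S(-x)=-S(x)$, and $S(a/c)=S(d/c)$ whenever $ad\equiv1\pmod c$. The definition also gives $|S(a/c)|\le3c$.

\begin{theorem}[{\cite[Ch.~2--3]{RG}}]\label{thm:classical}
Let $a,c$ be coprime integers with $c\ge1$.
\begin{enumerate}
\item If $a\ge1$, then $ac\,\bigl(S(a/c)+S(c/a)\bigr)=a^2+c^2+1-3ac$.
\item The number $cS(a/c)$ is an integer, and it is divisible by $3$ if $3\nmid c$.
\item If $c$ is odd, then $cS(a/c)\equiv c+1-2\jac ac\pmod 8$.
\item $S(a/c)=\frac3c\sum_{i=1}^{c-1}\cot(\pi i/c)\cot(\pi ai/c)$.
\end{enumerate}
\end{theorem}

Let $\Gamma:=\mathrm{SL}_2(\Z)$, acting on $\R\cup\{\infty\}$ by fractional linear maps, and put
\[
T:=\mat1101,\qquad J:=\mat0{-1}10,\qquad e_1:=\binom10.
\]
We write $c(g)$ for the lower left entry of a matrix $g$. For $g=\smat abcd\in\Gamma$, the \emph{Rademacher function} and the \emph{Rademacher symbol} are
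\[
\Phi(g):=\begin{cases}(a+d)/c-S(a/c)&\text{if }c\ne0,\\ b/d&\text{if }c=0,\end{cases}
\qquad\quad
\Psi(g):=\Phi(g)-3\sgn\bigl(c(g)\tr g\bigr).
\]
Thus $\Phi(-g)=\Phi(g)$, $\Phi(J)=0$ and $\Phi(T^j)=\Psi(T^j)=j$.

\begin{theorem}[{\cite[Ch.~4]{RG}}]\label{thm:Phi}
The function $\Phi$ takes integer values, and $\Psi$ is invariant under conjugation in $\Gamma$. For all $g,h\in\Gamma$,
\begin{equation}\label{eq:cocycle}
\Phi(gh)=\Phi(g)+\Phi(h)-3\sgn\bigl(c(g)\,c(h)\,c(gh)\bigr).
\end{equation}
\end{theorem}

In the notation of \eqref{eq:param}, define
\[
F(x):=vS(x)+(u-v)x.
\]
Then $x\in Z(\lambda,\mu)$ if and only if $F(x)=k/q$. We have
\begin{equation}\label{eq:shift}
F(x+1)=F(x)+u-v,
\end{equation}
and for $\gamma=\smat abcd\in\Gamma$ with $c\ne0$ the definition of $\Phi$ gives
\begin{equation}\label{eq:F}
F(\gamma\infty)=\frac{ua+vd}{c}-v\,\Phi(\gamma).
\end{equation}

\section{Gluing and the proof of Theorem~\ref{thm:dense}}\label{sec:glue}

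First let $\lambda=1$, so that $u=0$ and $v=1$. By \eqref{eq:F}, we have $F(a/c)\equiv k/q\pmod 1$ exactly when $c=q$ and $ak\equiv1\pmod q$. This determines $a/c$ modulo $1$, and by \eqref{eq:shift} exactly one translate solves $F(x)=k/q$. From now on we assume $u\ne0$, and put $\rho:=u/v$.

\subsection{The gluing operation}\label{ss:glue}
Suppose that $F(x)=k/q$. Choose $\gamma_0\in\Gamma$ with $\gamma_0\infty=x$ and $c(\gamma_0)>0$, and set
\[
r:=k+qv\,\Phi(\gamma_0),\qquad X:=\mat{uq}{-r}0{vq},\qquad
\mathcal O:=\{\gamma\in\Gamma\mid \tr(\gamma X)=0\}.
\]
The matrix $X$ has determinant $N$. Its entries have no common factor, since $\gcd(u,v)=\gcd(q,r)=1$. A matrix $\gamma=\smat abcd\in\Gamma$ lies in $\mathcal O$ exactly when $q(ua+vd)=rc$. So \eqref{eq:F} shows that $\gamma_0\in\mathcal O$ and that
\begin{equation}\label{eq:FO}
F(\gamma\infty)=\frac rq-v\,\Phi(\gamma)\qquad\text{for all }\gamma\in\mathcal O\text{ with }c(\gamma)\ne0.
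\end{equation}

Write $g':=XgX^{-1}$, and let $G$ be the group of all $g\in\Gamma$ with $g'\in\Gamma$. For $g\in G$ and $\gamma\in\mathcal O$, define
\[
g*\gamma:=g\,\gamma\,(g')^{-1},\qquad \psi(g):=\Psi(g)-\Psi(g').
\]
Then
\begin{equation}\label{eq:conj}
(g*\gamma)X=g(\gamma X)g^{-1},
\end{equation}
so $*$ is an action of $G$ on $\mathcal O$. Since $X$ is triangular, we have $c(g')=c(g)/\rho$ and $(T^j)'=T^{\rho j}$. In particular, $T^j\in G$ when $v\mid j$.

The group $G$ contains every matrix of $\Gamma$ congruent to the identity modulo $N$. Each rational $\xi$ is fixed by a nontrivial unipotent matrix $P$ of this kind, and $P^i\infty\to\xi$ as $i\to\infty$. Hence
\begin{equation}\label{eq:orbit}
\text{the orbit }G\infty\text{ is dense in }\R\cup\{\infty\}.
\end{equation}

For $\gamma\in\mathcal O$, consider the binary quadratic form $Q_\gamma(z):=\det(z,\gamma Xz)$. Its discriminant is $-4N$, because $\gamma X$ has trace $0$ and determinant $N$. So $Q_\gamma$ is definite if $u>0$ and indefinite if $u<0$. Comparing lower left entries in \eqref{eq:conj} gives
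\begin{equation}\label{eq:Q}
uq\;c(g*\gamma)=Q_\gamma(g^{-1}e_1),\qquad\text{and in particular}\qquad uq\;c(\gamma)=Q_\gamma(e_1).
\end{equation}

\begin{lemma}\label{lem:glue}
Let $g\in G$, and let $\gamma\in\mathcal O$ satisfy $c(\gamma)>0$.
\begin{enumerate}
\item If $u>0$, then $c(g*\gamma)>0$ and $\Phi(g*\gamma)=\Phi(\gamma)+\psi(g)$.
\item If $u<0$, then $\Phi(g*\gamma)=\Phi(\gamma)+\psi(g)+\varepsilon$, where
\[
\varepsilon:=6\sgn\bigl(c(g)\tr g\bigr)-3\sgn\bigl(c(g)\,c(g\gamma)\bigr)\bigl(1+\sgn c(g*\gamma)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:cocycle} to both sides of $(g*\gamma)g'=g\gamma$. Since $c(g')=c(g)/\rho$, we get
\[
\Phi(g*\gamma)-\Phi(\gamma)=\Phi(g)-\Phi(g')+3\sgn\bigl(c(g)\,c(g\gamma)\bigr)\bigl(\sgn(u\,c(g*\gamma))-1\bigr).
\]
Since $\tr g'=\tr g$, we also have
\[
\Phi(g)-\Phi(g')=\psi(g)+3\sgn\bigl(c(g)\tr g\bigr)(1-\sgn u).
\]
These two identities give (2). If $u>0$, then $Q_\gamma$ is definite, so $c(g*\gamma)>0$ by \eqref{eq:Q}, and the same identities give (1).
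\end{proof}

We will mostly glue unipotent matrices. Let $h\in G$ have first column $(\xi_1,\xi_2)$ with $\xi_2\neq0$, and let $j$ be a positive multiple of $v$. Put
\begin{equation}\label{eq:P}
P_j:=hT^jh^{-1}=\mat{1-j\xi_1\xi_2}{j\xi_1^2}{-j\xi_2^2}{1+j\xi_1\xi_2}\in G.
\end{equation}
Then $P_j'=h'T^{\rho j}(h')^{-1}$. As $\Psi$ is a class function,
\begin{equation}\label{eq:psiP}
\psi(P_j)=\psi(T^j)=(1-\rho)j.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dense}}
Suppose that $Z(\lambda,\mu)$ contains a point $x$, and keep the notation above. By \eqref{eq:orbit}, it suffices to show that $h\infty=\xi_1/\xi_2$ is a limit of points of $Z(\lambda,\mu)$. We let $j\to\infty$ through multiples of $v$. In this proof the implied constants may depend on everything except $j$.

Write $\gamma_0=\smat abcd$, and define
\[
g_j:=P_jT^{-j},\qquad \gamma_1:=T^{-j}*\gamma_0,\qquad \gamma_2:=P_j*\gamma_1=g_j*\gamma_0.
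\]
The matrix $\gamma_1=T^{-j}\gamma_0T^{\rho j}$ has first column $(a-jc,\,c)$, and \eqref{eq:cocycle} gives
\[
\Phi(\gamma_1)=\Phi(\gamma_0)-(1-\rho)j.
\]
By \eqref{eq:P}, we have
\[
c(P_j\gamma_1)=j^2\xi_2^2c+O(j),\qquad g_j^{-1}e_1=\binom{j^2\xi_2^2+O(j)}{j\xi_2^2}.
\]
The second formula and \eqref{eq:Q} give $c(\gamma_2)=j^4\xi_2^4c+O(j^3)$. So for large $j$ both $c(P_j\gamma_1)$ and $c(\gamma_2)$ are positive, while $c(P_j)<0$ and $\tr P_j=2$.

Now apply Lemma~\ref{lem:glue} to $P_j$ and $\gamma_1$. If $u<0$, the extra term is $\varepsilon=-6+6=0$. For either sign of $u$, we conclude from \eqref{eq:psiP} that
\[
\Phi(\gamma_2)=\Phi(\gamma_1)+(1-\rho)j=\Phi(\gamma_0).
\]
By \eqref{eq:FO}, the point $x_j:=\gamma_2\infty$ lies in $Z(\lambda,\mu)$.

It remains to locate $x_j$. Since $X$ fixes $\infty$, equation \eqref{eq:conj} gives
\[
x_j=hT^jh^{-1}T^{-j}y_j,\qquad\text{where }\ y_j:=\gamma_0Xg_j^{-1}\infty.
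\]
We have $g_j^{-1}\infty\to\infty$, so $y_j\to x$ and $T^{-j}y_j\to\infty$. Therefore $h^{-1}T^{-j}y_j$ tends to $h^{-1}\infty$, which is finite because $\xi_2\ne0$. Applying $T^j$ gives a sequence tending to $\infty$, and so $x_j\to h\infty$.
\qed

\medskip

For example, take $\lambda=2$, $\mu=0$, $\gamma_0=J$, $h=\smat1011$ and $j=2$. The construction gives $x_2=26/45$, and indeed $S(26/45)=52/45$.

\section{Periods of the set of values}\label{sec:period}

For an integer $M\ne0$, let $\Gamma_0(M):=\{h\in\Gamma\mid M\text{ divides }c(h)\}$ and $D_M:=\smat M001$. For $h\in\Gamma_0(M)$, put
\[
h^{(M)}:=D_MhD_M^{-1}\in\Gamma,\qquad \psi_M(h):=\Psi(h)-\Psi(h^{(M)}).
\]
Note that $\psi_M(T^j)=(1-M)j$.

The entries of $X$ have no common factor, so its Smith normal form gives $X=AD_NB$ with $A,B\in\Gamma$. If $h\in\Gamma_0(N)$ and $g=B^{-1}hB$, then $g'=Ah^{(N)}A^{-1}$. Consequently
\begin{equation}\label{eq:smith}
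B^{-1}hB\in G\qquad\text{and}\qquad\psi(B^{-1}hB)=\psi_N(h)\qquad\text{for all }h\in\Gamma_0(N).
\end{equation}

\subsection{The Dedekind--Rademacher homomorphism}
If $M\ge1$, then $\psi_M(h)=\Phi(h)-\Phi(h^{(M)})$, and \eqref{eq:cocycle} shows that $\psi_M\colon\Gamma_0(M)\to\Z$ is a homomorphism. This homomorphism is classical, and for prime $M$ its image is described by Mazur \cite{Maz}. We need a bound valid for every level, and we include a short proof. The unipotent matrix used in it is the one behind the folding lemma for continued fractions.

\begin{lemma}\label{lem:fold}
Let $M-1=zmt$, where $z,m,t$ are positive integers and $\gcd(m,t)=1$. Then
\[
h:=\mat{zt^2}{M-2}{M}{zm^2}\in\Gamma_0(M)\qquad\text{and}\qquad\psi_M(h)=z(1-m^2-t^2).
\]
\end{lemma}

\begin{proof}
The determinant of $h$ is $(M-1)^2-M(M-2)=1$. The lower left entry of $h^{(M)}$ is $1$, so $\Phi(h^{(M)})=zt^2+zm^2$. Next,
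\[
-hJ=\mat{1-ztm}{zt^2}{-zm^2}{1+ztm}
\]
is the conjugate of $T^z$ by a matrix of $\Gamma$ with first column $(t,m)$. Hence $\Psi(-hJ)=z$, and so $\Phi(hJ)=z-3$. On the other hand, \eqref{eq:cocycle} gives $\Phi(hJ)=\Phi(h)-3$. Thus $\Phi(h)=z$.
\end{proof}

\begin{prop}\label{prop:image}
If $N\ge2$, then $\psi_N(\Gamma_0(N))=n\Z$ for a positive divisor $n$ of $\gcd(N-1,24)$.
\end{prop}

\begin{proof}
The image contains $\psi_N(T)=1-N$, so it equals $n\Z$ for a positive divisor $n$ of $N-1$.

Let $p$ be a prime not dividing $nN$, and put $M:=N^{p-1}$. For $h\in\Gamma_0(M)$, a telescoping sum gives
\[
\psi_M(h)=\sum_{i=0}^{p-2}\psi_N\bigl(h^{(N^i)}\bigr)\in n\Z.
\]
By Fermat's little theorem, $M-1=p^em$ with $e\ge1$ and $p\nmid m$. Lemma~\ref{lem:fold} with $z=p^{e-1}$ and $t=p$ now shows that $n$ divides
\[
p^e(1-m^2-p^2)=p^e(1-p^2)-(M-1)m.
\]
Since $n\mid M-1$ and $p\nmid n$, we obtain $p^2\equiv1\pmod n$.

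Every unit modulo $n$ is represented by a positive integer coprime to $nN$, that is, by a product of such primes $p$. So every unit modulo $n$ has square $1$, which forces $n\mid24$.
\end{proof}

\subsection{Periodicity}
Fix $u,v,q$ with $N\ne0,1$. Let $V$ be the set of integers $k$ coprime to $q$ for which $k/q$ is a value of $F$, and put
\[
\omega:=\begin{cases}\gcd(N-1,24)&\text{if }N>1,\\ \gcd(N-1,6)&\text{if }N<0.\end{cases}
\]

\begin{prop}\label{prop:period}
The set $V$ is a union of residue classes modulo $q\omega$.
\end{prop}

\begin{proof}
Let $W$ be the group of integers $w$ with $V+qw=V$. By \eqref{eq:shift}, it contains $u-v$, which is coprime to $v$. For $k\in V$, we use the notation of \S\ref{ss:glue}.

\textbf{Case $N>1$.} By \eqref{eq:FO}, \eqref{eq:smith}, Lemma~\ref{lem:glue}(1) and Proposition~\ref{prop:image}, we have $k+qvn\Z\subseteq V$ for each $k\in V$. So $W$ contains $vn$ and $u-v$. It therefore contains $n$, and hence its multiple $\omega$.

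\textbf{Case $N<0$.} Here $u-v\neq0$, and $v$ is invertible modulo $u-v$. To show that $w\in W$, it is therefore enough to show that $k+qvw\in V$ for all $k\in V$. Indeed, both $w$ and $-w$ are congruent to positive multiples of $vw$ modulo $u-v$.

We first treat $w=6$. The form $Q:=Q_{\gamma_0}$ is indefinite, so by \eqref{eq:orbit} there is $h\in G$ with $Q(he_1)Q(e_1)<0$. Its lower left entry $\xi_2$ is nonzero. Define $P_j$ by \eqref{eq:P}, so that $P_j^{-1}e_1=e_1+j\xi_2\,he_1$. By \eqref{eq:Q}, we have $c(P_j*\gamma_0)<0$ when $j$ is a large multiple of $v$. Lemma~\ref{lem:glue}(2) then has $\varepsilon=-6$, and \eqref{eq:FO} and \eqref{eq:psiP} give
\[
F\bigl((P_j*\gamma_0)\infty\bigr)=\frac kq+(u-v)j+6v.
\]
Thus $k+6qv\in V$, and so $6\in W$.

Next take $g=B^{-1}T^jB$, for which $\psi(g)=(1-N)j$ by \eqref{eq:smith}. By \eqref{eq:Q}, the entry $c(g*\gamma_0)$ is a polynomial in $j$ that does not vanish at $j=0$. Choose $j\equiv1\pmod6$ for which it is nonzero. Then $6\mid\varepsilon$ in Lemma~\ref{lem:glue}(2), so
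\[
F\bigl((g*\gamma_0)\infty\bigr)\in\frac kq+v(N-1)+6\Z.
\]
Since $6\in W$, we get $k+qv(N-1)\in V$. Hence $N-1\in W$, and so $\omega\in W$.
\end{proof}

\section{Rational lines and the proof of Theorem~\ref{thm:lines}}\label{sec:lines}

If $N=0$, then (a)--(e) are vacuous and Theorem~\ref{thm:dense} applies. So we assume $N\ne0$. We first describe the solutions of $F(x)=k/q$, then prove that the conditions are necessary, and finally construct a solution in each class allowed by Proposition~\ref{prop:period}.

\subsection{Parametrizing the solutions}
For $u=v=1$, the first two parts of the next lemma are the description used by Girstmair \cite{Gval} and Kural \cite{Kur}.

\begin{lemma}\label{lem:param}
\begin{enumerate}
\item Suppose that $F(a/c)=k/q$, where both fractions are reduced and $c\geq1$. Then there are integers $m\ge1$ and $t$ with
\begin{equation}\label{eq:mt}
c=qm,\qquad mt=ua^2+v,\qquad ak\equiv t\pmod q.
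\end{equation}
\item Conversely, let $mt=ua^2+v$ with $m\ge1$ and $\gcd(a,qv)=\gcd(t,q)=1$. Then $a/(qm)$ is reduced, and $k:=qF(a/(qm))$ is an integer coprime to $q$ with $ak\equiv t\pmod q$.
\item In either situation, if $N$ is odd and $a$ is odd and positive, then
\begin{equation}\label{eq:mod8}
ak\equiv t+vm+3vq+2vq\jac{qm}{a}\pmod 8.
\end{equation}
In particular, $k\equiv t+m+1\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the number $cF(a/c)$ is an integer, and
\[
a\cdot cF(a/c)\equiv ua^2+v\pmod c.
\]
In (1), it follows that $q\mid c$ and $akm\equiv ua^2+v\pmod{qm}$, which gives \eqref{eq:mt}. In (2), a common divisor of $a$ and $m$ divides $v$, so $a$ is coprime to $c:=qm$. The congruence shows that $m\mid cF(a/c)$, and dividing it by $m$ gives $ak\equiv t\pmod q$.

For (3), put $\theta:=aS(c/a)$. Theorem~\ref{thm:classical}(1) gives
\[
akm=v(a^2+c^2+1-3ac-c\theta)+(u-v)a^2=mt+vc(c-3a-\theta).
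\]
Hence $ak=t+vq(qm-3a-\theta)$. Now use $q^2\equiv1\pmod8$, and note that $-3a-\theta\equiv3+2\jac ca\pmod 8$ by Theorem~\ref{thm:classical}(3).
\end{proof}

\begin{lemma}\label{lem:square}
Let $N$ be an odd square. If $F(a/c)=k/q$ as in Lemma~\ref{lem:param}, with $a>0$ and $\gcd(a,2uv)=1$, then $\gcd(t,N)=1$ and
\begin{equation}\label{eq:square}
k\equiv q+1-2\jac kq\jac t{\sqrt N}\pmod 8.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_0^2$, $v=v_0^2$ and $w=u_0v_0$ with $u_0,v_0\geq1$, so that $\sqrt N=qw$. Then
\[
mt=(u_0a)^2+v_0^2
\]
is a sum of two coprime odd squares. It is coprime to $wa$, it is twice an odd number, and all its positive odd divisors are $1$ modulo $4$. So one of $m,t$ is congruent to $2$ modulo $8$, and the other, which we call $f$, is congruent to $1$ modulo $4$. Also $\gcd(t,q)=1$ by \eqref{eq:mt}.

The product $mt$ is a square modulo each of $a$, $u_0$ and $v_0$. Moreover $2wa\equiv(u_0a+v_0)^2\pmod f$. Quadratic reciprocity therefore gives
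\[
\jac ma=\jac fa=\jac af=\jac2f\jac wf=\jac2f\jac fw=\jac2f\jac tw.
\]
For every odd $y$ we have $f+2y\jac2f\equiv1+2y\pmod8$, as one checks for $f\equiv1$ and $f\equiv5\pmod 8$. Since $v\equiv1\pmod8$, the congruence \eqref{eq:mod8} becomes
\[
ak\equiv3+3q+2q\jac qa\jac tw\pmod 8.
\]
Put $\sigma:=\jac aq\jac tw$. By \eqref{eq:mt}, we have $\sigma=\jac kq\jac t{\sqrt N}$.

If $q\equiv1\pmod4$, then $ak\equiv 3+3q+2\sigma\equiv q+1-2\sigma\pmod8$. This residue is divisible by $4$, so $k$ has the same residue.

If $q\equiv3\pmod4$, then $ak\equiv q+1-2(-1)^{(a-1)/2}\sigma\pmod 8$. Multiplying by $a$, and using $4\mid q+1$ and $(-1)^{(a-1)/2}a\equiv1\pmod4$, we again get $k\equiv q+1-2\sigma\pmod8$.
\end{proof}

\subsection{Proof that the conditions are necessary}
Suppose that $F(a/c)=k/q$, and let $m,t$ be as in \eqref{eq:mt}.

If $N=1$, then $F=S$ and $c\mid a^2+1$. So $-a$ is the inverse of $a$ modulo $c$, and $S(a/c)=S(-a/c)=0$. This proves (e).

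If $N\equiv1\pmod3$, then $3\nmid q$ and $u\equiv v\not\equiv0\pmod3$. Thus $mt\equiv v(a^2+1)\not\equiv0\pmod 3$, and so $3\nmid c$. By Theorem~\ref{thm:classical}(2), the integer $km=vcS(a/c)+(u-v)a$ is divisible by $3$. This proves (a).

Now let $N\equiv1\pmod4$. Then $u-v$ is divisible by $4$, and it is divisible by $8$ if $N$ is a square. Replacing $a$ by $a+c$ replaces $k$ by $k+q(u-v)$, which does not affect (b), (c) or (d). We may therefore assume that $a>0$ and $\gcd(a,2uv)=1$. Then $mt\equiv u+v\equiv2\pmod4$, so exactly one of $m,t$ is even, and $k$ is even by Lemma~\ref{lem:param}(3). This proves (b). Conditions (c) and (d) follow from \eqref{eq:square}.

\subsection{Proof that the conditions are sufficient}\label{ss:suff}
Let $k$ be coprime to $q$ and satisfy (a)--(e). If $N=1$, then $k=0$ and $x=0$ is a solution. So let $N\ne0,1$.

The number $\omega$ divides $N-1$, so it is coprime to $q$. By Proposition~\ref{prop:period}, it suffices to find $k'\in V$ congruent to $k$ modulo both $q$ and $\omega$. If $3\mid\omega$, then $k$ and every element of $V$ are divisible by $3$, by (a). Hence we only need
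\[
k'\equiv k\pmod q\qquad\text{and}\qquad k'\equiv k\pmod{\omega_2},
\]
where $\omega_2$ is the largest power of $2$ dividing $\omega$.

In each case below we choose an integer $t$ coprime to $q$ and of the same sign as $u$. We then choose an odd positive integer $a$ with
\begin{equation}\label{eq:seed}
\gcd(a,qv)=1,\qquad ak\equiv t\pmod q,\qquad m:=(ua^2+v)/t\in\Z_{>0}.
\end{equation}
By Lemma~\ref{lem:param}(2), the integer $k':=qF(a/(qm))$ then lies in $V$ and is congruent to $k$ modulo $q$. We will use that a reduced residue class contains arbitrarily large integers coprime to any given nonzero integer. In particular, the positivity of $m$ can always be arranged.

\smallskip
\textbf{Case 1: $N$ is even, or $N<0$ and $N\equiv1\pmod4$.} Take $t=\sgn u$. If $N$ is even, then $\omega_2=1$. Otherwise $\omega_2=2$, and both $k$ and $k'$ are even by (b).

\smallskip
\textbf{Case 2: $N\equiv3\pmod4$.} Here $\omega_2=2$, and $4\mid ua^2+v$ for every odd $a$. Take $t=\sgn u$ or $t=2\sgn u$. In both cases $m$ is even, so $k'\equiv t+1\pmod2$ by Lemma~\ref{lem:param}(3). One of the two choices has the parity of $k$.

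\smallskip
\textbf{Case 3: $N>1$ is an odd square.} Here $\omega_2=8$. We take $a$ coprime to $2uv$, so that Lemma~\ref{lem:square} applies to $k'$. The choice $t=1$ gives $k'\equiv q+1-2\jac kq\pmod8$. If $N$ is a fourth power, we are done by (d).

Otherwise $\sqrt N$ is not a square. By Dirichlet's theorem, there is a prime $t\equiv1\pmod4$ with $\jac t{\sqrt N}=-1$. Since $-uv$ is a nonzero square modulo $t$, we can satisfy \eqref{eq:seed}, and this gives $k'\equiv q+1+2\jac kq\pmod8$. We have now obtained both classes modulo $8$ that are allowed by (c).

\smallskip
\textbf{Case 4: $N>1$ is not a square and $N\equiv1\pmod4$.} By (b), it suffices to obtain all four even classes modulo $8$. The number $uv$ is not a square and is $1$ modulo $4$. By Dirichlet's theorem, there are distinct primes $p_1,p_2\equiv3\pmod4$, not dividing $N$, with $\jac{p_i}{uv}=-1$. By reciprocity, $-uv$ is a nonzero square modulo each $p_i$.

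Take $t=p_1$ or $t=p_1p_2$, and choose $a\equiv1\pmod8$ satisfying \eqref{eq:seed}. Then $mt\equiv u+v\pmod 8$, so the class of $m$ modulo $8$ depends only on $t$, and $m\equiv2\pmod4$. Since $mt\equiv v\pmod a$, we have
\[
\jac{qm}a=\jac{qvt}a=\jac a{qvt}.
\]
So \eqref{eq:mod8} reads
\[
k'\equiv t+vm+3vq+2vq\jac a{qvt}\pmod8.
\]
In particular $k'\equiv t+3vq\pmod4$, and the two choices of $t$ give both even classes modulo $4$. For fixed $t$, we may change the sign of $a$ modulo $p_1$ while keeping its class modulo $8qvt/p_1$. This preserves \eqref{eq:seed} and reverses the Jacobi symbol, because $p_1\equiv3\pmod4$. It therefore changes $k'$ by $4$ modulo $8$, and all four classes occur.

\smallskip
These cases cover every $N\ne0,1$, so Theorem~\ref{thm:lines} is proved.
\qed

\section{Denominators and the proof of Theorem~\ref{thm:size}}\label{sec:size}

In this section $u=v=1$, so that $F=S$ and $N=q^2$. A nonzero value $k/q$ has $q\ge2$, by Theorem~\ref{thm:lines}(e). We write $\|h\|$ for the largest absolute value of an entry of $h$. For $h\in\Gamma$ we have $\|h^{-1}\|=\|h\|$ and $\Phi(h)\ll\|h\|$.

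\subsection{Proof of the upper bound}
We need an effective form of Proposition~\ref{prop:image}.

\begin{lemma}\label{lem:short}
Let $N\ge2$, and let $j\in\psi_N(\Gamma_0(N))$. Then there is $h\in\Gamma_0(N)$ with
\[
\psi_N(h)=j\qquad\text{and}\qquad\|h\|\le(1+|j|)\exp\bigl(O(\log^3N)\bigr).
\]
\end{lemma}

\begin{proof}
Let $H:=n\Z/(N-1)\Z$, with $n$ as in Proposition~\ref{prop:image}. Let $\mathcal B\subseteq H$ consist of the classes of $\psi_N(h)$ with $h\in\Gamma_0(N)$ and $\|h\|\le N^{C_0}$, where $C_0$ is a large absolute constant. This set is symmetric and contains $0$.

The cosets of $\Gamma_0(N)$ in $\Gamma$ correspond to points of the projective line over $\Z/N\Z$, and they have representatives with entries $N^{O(1)}$. Schreier's lemma, applied to the generators $T,J$ of $\Gamma$, shows that $\Gamma_0(N)$ is generated by matrices with entries $N^{O(1)}$. Thus $\mathcal B$ generates $H$.

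Next we show that $\mathcal B$ is large. Choose a prime $p$ with $N<p<2N$. For each $1\le c<p$, let $1\le b<p$ solve $Nbc\equiv-1\pmod p$, and put
\[
h:=\mat{(1+Nbc)/p}{b}{Nc}{p}\in\Gamma_0(N).
\]
By \eqref{eq:cocycle}, we have $\Phi(h)=\Phi(hJ)+3=(b-Nc)/p+S(Nc/p)+3$. In the same way, $\Phi(h^{(N)})=(Nb-c)/p+S(c/p)+3$. Hence
\begin{equation}\label{eq:psip}
\psi_N(h)=-\frac{(N-1)(b+c)}p+S(Nc/p)-S(c/p).
\end{equation}
Theorem~\ref{thm:classical}(4) gives
\[
\sum_{c=1}^{p-1}|S(c/p)|\ \le\ \frac3p\Bigl(\sum_{i=1}^{p-1}|\cot(\pi i/p)|\Bigr)^2\ \ll\ p\log^2p.
\]
So for at least half of the values of $c$, the last two terms in \eqref{eq:psip} are $O(\log^2N)$. For these $c$, the class of $\psi_N(h)$ modulo $N-1$ confines $b+c$ to $O(\log^2N)$ classes modulo $p$. A congruence $b+c\equiv y\pmod p$ implies $Nc^2-Nyc-1\equiv0\pmod p$, so it holds for at most two values of $c$. Therefore $|\mathcal B|\gg N/\log^2N$.

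If $y_0,\dots,y_D$ is a shortest path in the Cayley graph of $H$ with respect to $\mathcal B$, then the sets $y_{3i}+\mathcal B$ are pairwise disjoint. Hence the diameter of this graph is at most $3|H|/|\mathcal B|\ll\log^2N$. So there is a product $h_0$ of $O(\log^2N)$ matrices of $\Gamma_0(N)$, each with entries at most $N^{C_0}$, such that $\psi_N(h_0)\equiv j\pmod{N-1}$. We have $\|h_0\|\le\exp(O(\log^3N))$, and $|\psi_N(h_0)|\le N^{O(1)}$ because $\psi_N$ is a homomorphism. Since $\psi_N(T)=1-N$, we may take $h=h_0T^i$ for a suitable integer $i$ with $|i|\le|j|+N^{O(1)}$.
\end{proof}

Now let $k/q$ be a nonzero value of $S$. Case~1 or Case~3 of \S\ref{ss:suff} gives a fraction $a/c$ with
\[
S(a/c)=k'/q,\qquad k'\equiv k\pmod{q\omega}.
\]
In that construction $t$ is either $1$ or a prime that may be taken in a suitable reduced class modulo $4q$. Linnik's theorem \cite[Ch.~18]{IK} states that the least prime in a reduced class modulo $M$ is at most $M^{O(1)}$, so we may assume that $t\le q^{O(1)}$. We can take $0<a\le2qt$. Then $c$ and $|k'|$ are at most $q^{O(1)}$.

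Apply \S\ref{ss:glue} to the solution $a/c$, choosing $\gamma_0$ with $\|\gamma_0\|\le q^{O(1)}$. Then $X=\smat q{-r}0q$ with $|r|\le q^{O(1)}$. Choose $B=\smat{b_1}{b_2}{q}{-r}\in\Gamma$ with $\|B\|\le q^{O(1)}$. A direct computation gives
\[
X=\mat01{-1}{qb_1}D_NB,
\]
so \eqref{eq:smith} holds with this $B$.

The integer $j:=(k'-k)/q$ is a multiple of $\omega$, so it lies in the image of $\psi_N$ by Proposition~\ref{prop:image}. Also $1+|j|\le|k|\,q^{O(1)}$. Let $h$ be given by Lemma~\ref{lem:short}, and put $g:=B^{-1}hB$. By Lemma~\ref{lem:glue}(1) and \eqref{eq:FO},
\[
S\bigl((g*\gamma_0)\infty\bigr)=\frac{k'}q-j=\frac kq.
\]
By \eqref{eq:Q}, the denominator of $(g*\gamma_0)\infty$ is at most $q^{O(1)}\|h\|^2\le k^2\exp(O(\log^3q))$. This proves the upper bound.

\subsection{Proof of the lower bound}
Let $S(a/c)=k/q\neq0$ with $0<a<c$. By Lemma~\ref{lem:param}(1), we have $c=qm$ with $m\mid a^2+1$. Write $a/c=[0;a_1,\dots,a_\ell]$. Hickerson's formula \cite{Hic} gives
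\[
S(a/c)=\sum_{i=1}^\ell(-1)^{i+1}a_i+O(1).
\]
Let $p_i/q_i$ be the convergents of $a/c$, and put $\Delta_i:=|aq_i-cp_i|$. For $0\le i<\ell$ we have
\[
c=q_{i+1}\Delta_i+q_i\Delta_{i+1}\ge a_{i+1}q_i\Delta_i,\qquad
\Delta_i^2+q_i^2\equiv(a^2+1)q_i^2\equiv0\pmod m.
\]
The congruence forces $\max(q_i,\Delta_i)\ge\sqrt{m/2}$, and so
\[
a_{i+1}\le c\sqrt{2/m}\,\Bigl(\frac1{q_i}+\frac1{\Delta_i}\Bigr).
\]
Both $q_0,\dots,q_{\ell-1}$ and $\Delta_{\ell-1},\dots,\Delta_0$ grow at least as fast as the Fibonacci numbers, so the sums of their reciprocals are bounded. Summing over $i$ gives $|k|/q\ll c/\sqrt m=\sqrt{qc}$. Thus $c\gg k^2/q^3$, which completes the proof of Theorem~\ref{thm:size}.
\qed

\section{Final remarks}\label{sec:final}

\subsection{Future direction on denominators}
The proof of Theorem~\ref{thm:size} loses a factor $\log^2q$ in the exponent. The reason is that we only show that the set $\mathcal B$ in Lemma~\ref{lem:short} has density $\gg1/\log^2N$. We expect this loss to be avoidable.

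\begin{conj}\label{conj:poly}
There is an absolute constant $C$ such that $\den(k/q)\le k^2q^C$ for every nonzero value $k/q$ of $S$.
\end{conj}

By the argument of Section~\ref{sec:size}, it would be enough to prove that $|\mathcal B|\gg N$ for some fixed $C_0$.

\subsection{Dehn surgery}\label{ss:knots}
Let $K$ be a knot in $S^3$, and let $a_2(K)$ be the coefficient of $z^2$ in its Conway polynomial. Normalize the Casson--Walker invariant so that $+1$ surgery on the trefoil has invariant $1$. By the surgery formula \cite{BL,Wal}, the surgery on $K$ with coefficient $1/x$, where $x\in\Q$, has invariant
\[
a_2(K)\,x-\tfrac12s(x)\ =\ -\tfrac1{24}\bigl(S(x)-24a_2(K)\,x\bigr).
\]
So Theorem~\ref{thm:lines}, with $u=1-24a_2(K)$ and $v=1$, determines the set of Casson--Walker invariants of these surgeries for every knot. For example, suppose that $1-24a_2(K)$ is not a perfect square, as is the case for the trefoil. Then for coprime $k,q$ the number $-k/(24q)$ occurs if and only if $6\mid kq$. By Theorem~\ref{thm:dense}, for every knot, each invariant that occurs does so for a dense set of surgery coefficients.

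\subsection{Sali\'e's problem}
A different inverse problem, going back to Sali\'e, asks which integers are of the form $6c\,s(a/c)$; see \cite{RG,Gsurvey}. Our method does not address it. The gluing operation gives control of $S(a/c)$, but it changes $c$.

\end{document}
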